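\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Nazarov uncertainty principle for Dunkl transform]
{Nazarov uncertainty principle with sharp exponent for Dunkl transform in $L^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Nazarov's uncertainty principle with the optimal exponent for the Dunkl
transform of every irreducible root system with positive multiplicity. If $S$
and $\Sigma$ are arbitrary sets of finite Dunkl measure, then the norms of a
function outside $S$ and of its transform outside $\Sigma$ control the full norm
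with the constant $C\exp\bigl(C(\mu_{k}(S)\mu_{k}(\Sigma))^{1/N}\bigr)$, where
$N$ is the homogeneous dimension. The result is new even for the Hankel
transform. As applications, we obtain a Hardy-type theorem for decreasing
rearrangements and a two-time observability estimate.
\end{abstract}

\maketitle

\section{Introduction}

We write $\ip{x}{y}$ and $|x|$ for the Euclidean inner product and norm in
$\R^{d}$, and $B_{r}$ for the closed ball of radius $r$ about the origin. All
sets are measurable, $|A|$ is the Lebesgue measure of $A$, and $A^{c}$ is its
complement.

By the theorem of M.~Benedicks~\cite{Ben} and of W.~Amrein and
A.~Berthier~\cite{AB}, a nonzero function and its Fourier transform cannot both
be supported on sets of finite measure. F.~Nazarov~\cite{Naz} found the sharp
quantitative form of this fact on the line. It is the case $d=1$ of the
inequality
\begin{equation}\label{eq1.1}
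\|f\|_{L^{2}(\R^{d})}\le Ce^{C(|S||\Sigma|)^{1/d}}
\bigl(\|f\|_{L^{2}(S^{c})}+\|\widehat{f}\,\|_{L^{2}(\Sigma^{c})}\bigr).
\end{equation}
Ph.~Jaming~\cite{Jam1} obtained in every dimension the constant
$Ce^{C|S||\Sigma|}$, with an improvement in terms of the mean width of one of
the sets. He conjectured that \eqref{eq1.1} holds for all $d$
\cite[Conjecture~2]{Jam2}. The proofs in \cite{Naz,Jam1} use periodization over
a random lattice, which has no known analogue for the Hankel and Dunkl
transforms.

In this paper we prove the counterpart of \eqref{eq1.1} for the Dunkl transform,
in all dimensions and with no assumption on the shape of the sets.

Fix a reduced root system $R\subset\R^{d}$ with positive roots $R_{+}$. Let $G$
be the group generated by the reflections $\sigma_{a}$, $a\in R$, and let
$k\colon R\to[0,\infty)$ be $G$-invariant. Put
\[
v_{k}(x)=\prod_{a\in R_{+}}|\ip{a}{x}|^{2k(a)},\qquad
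|k|=\sum_{a\in R_{+}}k(a),\qquad N=d+2|k|.
\]
The measure $d\mu_{k}=c_{k}v_{k}\,dx$ is normalized by
$\int e^{-|x|^{2}/2}\,d\mu_{k}=1$ and is homogeneous of degree $N$. We denote by
$\|f\|$ the norm in $L^{2}(\R^{d},d\mu_{k})$ and put $\|f\|_{A}=\|\one_{A}f\|$.
The Dunkl operators are
\[
D_{j}f(x)=\partial_{j}f(x)+\sum_{a\in R_{+}}k(a)\,a_{j}\,
\frac{f(x)-f(\sigma_{a}x)}{\ip{a}{x}},\qquad j=1,\dots,d,
\]
and the Dunkl kernel $e_{k}(\cdot,y)$ solves $D_{j}f=iy_{j}f$, $f(0)=1$. The
Dunkl transform
\[
\F_{k}f(y)=\int_{\R^{d}}f(x)\overline{e_{k}(x,y)}\,d\mu_{k}(x)
\]
is unitary on $L^{2}(\R^{d},d\mu_{k})$; see \cite{Ros}.

The object of our study is the least constant $K(S,\Sigma)$ in the inequality
\begin{equation}\label{eq1.2}
\|f\|\le K(S,\Sigma)\bigl(\|f\|_{S^{c}}+\|\F_{k}f\|_{\Sigma^{c}}\bigr),\qquad
f\in L^{2}(\R^{d},d\mu_{k}).
\end{equation}

We begin with what is known. Extending the work of W.~Beckner~\cite{Bec},
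D.~Gorbachev, V.~Ivanov, and S.~Tikhonov~\cite{GIT} found the sharp constant in
Pitt's inequality
\[
\||y|^{-\beta}\F_{k}f\|\le C(\beta,k)\||x|^{\beta}f\|,\qquad 0\le\beta<N/2,
\]
and deduced the logarithmic uncertainty principle. These results measure
localization by the distance to the origin. Pitt's inequality bounds
$K(B_{r},B_{\rho})$ when $C(\beta,k)(r\rho)^{\beta}<1$, but gives no bound for
large $r\rho$.

S.~Ghobber and Ph.~Jaming proved that $K(S,\Sigma)<\infty$ for all sets of finite
measure, first for the Hankel transform~\cite{GJ1} and then for the Dunkl
transform~\cite{GJ2}. Their argument is qualitative, except when
$\mu_{k}(S)\mu_{k}(\Sigma)<1$. When $\Sigma$ is a ball, Logvinenko--Sereda
theorems are available~\cite{GJ3,ZWD,ZD}. To our knowledge, for large sets
$K(S,\Sigma)$ has not been bounded by any function of the two measures, even for
the Hankel transform.

Our main result, Theorem~\ref{t3}, is the estimate
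\begin{equation}\label{eq1.3}
K(S,\Sigma)\le C\exp\Bigl(C\bigl(\mu_{k}(S)\mu_{k}(\Sigma)\bigr)^{1/N}\Bigr),
\qquad C=C(R,k).
\end{equation}
It holds whenever the roots with $k(a)>0$ span $\R^{d}$ and form an irreducible
system, and it is best possible apart from the value of $C$. For reducible
systems and $k\not\equiv0$ we prove \eqref{eq1.3} only with the measure
$|x|^{2|k|}\,dx$ in place of $\mu_{k}$. We do not prove \eqref{eq1.1} for the
Fourier transform.

The proof has three parts. In Section~\ref{s2} we show that
$v_{k}(x)v_{k}(y)|e_{k}(x,y)|^{2}$ is bounded. Hence the number of orthonormal
functions concentrated on a pair of sets is controlled by the \emph{Lebesgue}
measures of these sets. In Section~\ref{s3} we produce about $m^{d}$ concentrated
functions from a single one, by means of multipliers with finite propagation,
and compare the two counts. Counting dimensions in this way goes back to
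\cite{AB} and to the spreading lemma of \cite{Naz}, where translations are used.
Our use of the Remez inequality on good cubes follows O.~Kovrijkine~\cite{Kov}.
In Section~\ref{s4} we remove the frequencies shell by shell, starting from the
highest ones. Irreducibility enters only at the end, when we return from
Lebesgue measure to $\mu_{k}$. Section~\ref{s5} contains the applications.

Finally, the kernel bound of Section~\ref{s2} is an auxiliary result with
several predecessors. M.~R\"osler and M.~de~Jeu~\cite{RJ} treated regular cones,
and L.~Langen~\cite{Lan} treated all $x$ for a fixed regular $y$. Closely related
estimates, uniform across the spectral walls, were obtained by D.-C.~Chang,
J.~Li, C.~Wen, and L.~Wu~\cite{CLWW}. These papers use ordinary differential
equations. We give a short proof based on Plancherel's theorem for root
subsystems. Localization to such subsystems also appears in \cite{Lan,ZD}.

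Positive constants $C,c,C_{0},C_{1},\dots$ depend only on $d$, $R$, $k$, and, in
Section~\ref{s4}, on an exponent $\alpha$.

\section{Uniform estimate for Dunkl kernel}\label{s2}

We use the following standard facts \cite{Ros}. The kernel $e_{k}$ is entire and
symmetric, and for $\gamma\in G$, $t\in\R$, $y\in\R^{d}$, $z\in\mathbb{C}^{d}$,
\begin{equation}\label{eq2.1}
e_{k}(\gamma z,\gamma y)=e_{k}(z,y),\quad e_{k}(tz,y)=e_{k}(z,ty),\quad
|e_{k}(z,y)|\le e^{|y||\operatorname{Im}z|}.
\end{equation}
Also, $\F_{k}(D_{j}f)(y)=iy_{j}\F_{k}f(y)$ for Schwartz functions, and
$\F_{k}^{-1}f(x)=\F_{k}f(-x)$.

For a bounded function $\varphi$ let $T_{\varphi}=\F_{k}^{-1}\varphi\F_{k}$, and
put $P_{\Omega}=T_{\one_{\Omega}}$. We say that $f$ has \emph{spectrum in
$\Omega$} if $P_{\Omega}f=f$.

The operator $T_{\varphi}$ with $\varphi(y)=e^{-|y|^{2}}$ has, with respect to
$\mu_{k}$, the heat kernel
\[
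h(x,x')=\int_{\R^{d}}e^{-|y|^{2}}e_{k}(x,y)\overline{e_{k}(x',y)}\,d\mu_{k}(y).
\]
It is positive and $\int h(x,x')\,d\mu_{k}(x')=1$. Let
\[
w(x)=\prod_{a\in R_{+}}(1+|\ip{a}{x}|)^{2k(a)}\asymp\mu_{k}(x+B_{1}).
\]
The Gaussian bound of \cite[Theorem~4.1]{ADH} gives
\begin{equation}\label{eq2.2}
h(x,x')\le\frac{C}{w(x)}\sum_{\gamma\in G}e^{-c|x-\gamma x'|^{2}}.
\end{equation}

\begin{theorem}\label{t1}
For every root system $R\subset\R^{d}$ and every $k\ge0$,
\begin{equation}\label{eq2.3}
v_{k}(x)v_{k}(y)|e_{k}(x,y)|^{2}\le C,\qquad x,y\in\R^{d}.
\end{equation}
\end{theorem}

\begin{proof}
We keep $d$ fixed and use induction on the dimension of $\operatorname{span}R$.
If $R$ is empty, then $|e_{k}|=v_{k}=1$. Let $R$ be nonempty. The left side of
\eqref{eq2.3} is continuous. It does not change when a vector orthogonal to $R$
is added to $x$, or when $(x,y)$ is replaced by $(x/t,ty)$, $t>0$. By
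compactness, it suffices to prove \eqref{eq2.3} for all $y$ and for $x$ near a
given unit vector $x_{0}\in\operatorname{span}R$.

The system $R'=\{a\in R\colon\ip{a}{x_{0}}=0\}$ has smaller rank. Let $D_{j}'$,
$v'$, $\mu'$, $e'$, $\F'$ correspond to $R'$ and $k|_{R'}$. Choose an open ball
$U\subset B_{2}$ centered at $x_{0}$ whose closure meets no hyperplane
$a^{\perp}$ with $a\in R\setminus R'$. Then $U$ is invariant under the
reflections of $R'$, and $v_{k}\asymp v'$ on $U$.

Fix $y$ with $v_{k}(y)>0$ and put $\psi_{\gamma}(x)=e_{k}(x,\gamma y)$,
$\gamma\in G$. By \eqref{eq2.1},
$\psi_{\gamma}\circ\sigma_{a}=\psi_{\sigma_{a}\gamma}$. By \eqref{eq2.2},
\begin{equation}\label{eq2.4}
\int_{U}|\psi_{\gamma}|^{2}\,d\mu'\le C\int_{B_{2}}|\psi_{\gamma}|^{2}\,d\mu_{k}
\le Ch(\gamma y,\gamma y)\le\frac{C}{v_{k}(y)}.
\end{equation}
For $b\in C_{c}^{\infty}(U)$, the equation
$D_{j}\psi_{\gamma}=i(\gamma y)_{j}\psi_{\gamma}$ gives
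\begin{align*}
\bigl(D_{j}'-i(\gamma y)_{j}\bigr)(b\psi_{\gamma})=(\partial_{j}b)\psi_{\gamma}
&+\sum_{a\in R_{+}\cap R'}k(a)a_{j}\,\frac{b-b\circ\sigma_{a}}{\ip{a}{x}}\,
\psi_{\sigma_{a}\gamma}\\
&-\sum_{a\in R_{+}\setminus R'}k(a)a_{j}\,\frac{b}{\ip{a}{x}}\,
(\psi_{\gamma}-\psi_{\sigma_{a}\gamma}).
\end{align*}
The right side is a finite sum of terms $\tilde b\psi_{\tilde\gamma}$, where the
functions $\tilde b\in C_{c}^{\infty}(U)$ do not depend on $y$.

Put $\Theta(\eta)=1+\min_{\gamma}|\eta-\gamma y|$. Applying $\F'$ to the last
identity, we see that $\Theta|\F'(b\psi_{\gamma})|$ is bounded pointwise by a
finite sum of functions $|\F'(\tilde b\psi_{\tilde\gamma})|$ of the same kind. We
repeat this $d$ times. Plancherel's theorem for $\F'$ and \eqref{eq2.4} then
yield, for $\psi=e_{k}(\cdot,y)$,
\[
\int_{\R^{d}}\Theta^{2d}|\F'(b\psi)|^{2}\,d\mu'\le\frac{C_{b}}{v_{k}(y)}.
\]

Choose $b=1$ near $x_{0}$. By the inversion formula and the induction
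hypothesis, for $x$ near $x_{0}$,
\begin{align*}
v'(x)^{1/2}|\psi(x)|
&\le\int|\F'(b\psi)(\eta)|\,v'(x)^{1/2}|e'(x,\eta)|\,d\mu'(\eta)\\
&\le C\int|\F'(b\psi)(\eta)|\,v'(\eta)^{1/2}\,d\eta
\le\frac{C}{v_{k}(y)^{1/2}}\Bigl(\int\Theta^{-2d}\,d\eta\Bigr)^{1/2}.
\end{align*}
The last integral is at most $|G|\int(1+|\eta|)^{-2d}\,d\eta$. Since
$v_{k}\asymp v'$ on $U$, the proof is complete.
\end{proof}

\begin{corollary}\label{c1}
There is $C_{0}$ with the following property. If $g_{1},\dots,g_{n}$ are
orthonormal and have spectrum in a set $\Omega$ with $|\Omega|<\infty$, then for
every set $A$
\begin{equation}\label{eq2.5}
\sum_{i=1}^{n}\|g_{i}\|_{A}^{2}\le C_{0}|A||\Omega|.
\end{equation}
In particular, the norms of the operators $\one_{A}P_{\Omega}$ and
$P_{\Omega}\one_{A}$ are at most $(C_{0}|A||\Omega|)^{1/2}$.
\end{corollary}

\begin{proof}
Bessel's inequality gives
$\sum_{i}|g_{i}(x)|^{2}\le\int_{\Omega}|e_{k}(x,y)|^{2}\,d\mu_{k}(y)$ for almost
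every $x$. Integrate over $A$ and use \eqref{eq2.3}.
\end{proof}

\section{Functions with bounded Dunkl spectrum}\label{s3}

In this section $R$ and $k\ge0$ are arbitrary.

We need the Remez inequality of Yu.~Brudnyi and M.~Ganzburg~\cite{BG}. Let
$B\subset\R^{d}$ be a convex body, let $E\subset B$ satisfy
$|B\setminus E|\le\eta|B|$ with $\eta<1$, and let $p$ be a polynomial of degree
at most $n$, $n\ge1$. Then
\[
\sup_{B}|p|\le\biggl(\frac{1+\eta^{1/(2d)}}{1-\eta^{1/(2d)}}\biggr)^{n}\sup_{E}|p|.
\]
Complex coefficients are allowed, since one may rotate $p$ and take the real
part. The factor on the right is at most $(4d/(1-\eta))^{n}$. We use two
consequences:
\begin{gather}
\bigl|\{x\in B\colon|p(x)|\le t^{n}\sup\nolimits_{B}|p|\}\bigr|\le4dt|B|,
\qquad t>0,\ p\ne0,\label{eq3.1}\\
\sup_{B}|p|\le\exp\bigl(3n\eta^{1/(2d)}\bigr)\sup_{E}|p|,\qquad
\eta\le4^{-d}.\label{eq3.2}
\end{gather}

For a set $A$ let $A^{(r)}=\{x\colon\operatorname{dist}(x,A)\le r\}$. For
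$\rho>0$ define
\[
s_{\rho}\colon\R^{d}\to B_{1},\qquad s_{\rho}(y)=\frac{y}{|y|}\sin\frac{|y|}{\rho}.
\]

\begin{lemma}\label{l1}
Let $p$ be a polynomial of degree at most $m$ with $|p|\le1$ on $B_{1}$. If $A$
is $G$-invariant and $r\ge m/\rho$, then
\[
\|T_{p\circ s_{\rho}}f\|_{(A^{(r)})^{c}}\le\|f\|_{A^{c}},\qquad
f\in L^{2}(\R^{d},d\mu_{k}).
\]
\end{lemma}

\begin{proof}
The function $\varphi=p\circ s_{\rho}$ is entire and
$|\varphi(z)|\le C_{\varphi}(1+|z|)^{m}e^{r|\operatorname{Im}z|}$. Take a smooth
$\psi\ge0$ supported in $B_{1}$ with $\int\psi\,d\mu_{k}=1$, and put
$\varphi_{t}(y)=\varphi(y)\F_{k}\psi(ty)$, $t>0$.

The Paley--Wiener theorem \cite[Theorem~4.10]{Jeu} states that $\F_{k}$ maps the
smooth functions supported in $B_{r}$ onto the entire functions that are
$O((1+|z|)^{-L}e^{r|\operatorname{Im}z|})$ for every $L$. Hence $\varphi_{t}$ is
the transform of a smooth function supported in $B_{r+t}$. By the support
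theorem for Dunkl translations \cite[Theorem~1.7]{DH}, the kernel of
$T_{\varphi_{t}}$ then vanishes at $(x,x')$ unless $|x'-\gamma x|\le r+t$ for
some $\gamma\in G$.

Thus $T_{\varphi_{t}}(\one_{A}f)$ vanishes outside $A^{(r+t)}$. Letting $t\to0$,
we see that $T_{\varphi}(\one_{A}f)$ vanishes outside $A^{(r)}$. It remains to
note that $\|T_{\varphi}\|\le1$.
\end{proof}

The next lemma is the main step. Its constant depends on the size of the ball
containing the spectrum only through a logarithm.

\begin{lemma}\label{l2}
There is $C_{1}$ such that the following holds. Let $\rho,r,\omega,\tau>0$, let
$\Omega\subset B_{\rho}$, and let $A$ be $G$-invariant. Suppose that
\[
|\Omega|\le\omega,\qquad|A^{(r)}|\,\omega\le\tau^{d},\qquad C_{1}\tau\le r\rho.
\]
Then every $g$ with spectrum in $\Omega$ satisfies
\[
\|g\|\le3\exp\bigl(C_{1}\tau\log(2+\rho^{d}/\omega)\bigr)\|g\|_{A^{c}}.
\]
\end{lemma}

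\begin{proof}
Put $\Lambda=2+\rho^{d}/\omega$ and $\tau_{i}=2^{-i/d}\tau$. Let $I\ge0$ be the
least integer with $C_{0}\tau_{I}^{d}\le3/4$. We construct sets
$\Omega=\Omega_{0}\supset\dots\supset\Omega_{I}$ with
$|\Omega_{i}|\le2^{-i}\omega$. Along with them we consider
\[
g_{i}=P_{\Omega_{i}}g,\qquad\varepsilon_{i}=\|g\|_{A^{c}}+\|g-g_{i}\|,
\]
so that $\|g_{i}\|_{A^{c}}\le\varepsilon_{i}$.

Suppose that $i<I$ and $\Omega_{i}$ is given. Let
$m_{i}=\lceil(\frac43\,d!\,C_{0})^{1/d}\tau_{i}\rceil$. Since
$C_{0}\tau_{i}^{d}>3/4$, we have $1\le m_{i}\le C\tau_{i}$. Hence
$m_{i}\le r\rho$ if $C_{1}$ is large enough. The polynomials of degree at most
$m_{i}$ form a space of dimension
$\binom{m_{i}+d}{d}>\frac43C_{0}\tau_{i}^{d}$. We claim that it contains a
polynomial $p\ne0$ for which
\begin{equation}\label{eq3.3}
\|u\|\le2\|u\|_{(A^{(r)})^{c}},\qquad u=T_{p\circ s_{\rho}}g_{i}.
\end{equation}
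Otherwise the map $p\mapsto u$ is injective, and every unit vector $u$ in its
range has $\|u\|_{A^{(r)}}^{2}>3/4$. All these vectors have spectrum in
$\Omega_{i}$, and $|A^{(r)}||\Omega_{i}|\le\tau_{i}^{d}$. An orthonormal basis of
the range would then violate \eqref{eq2.5}.

Normalize $p$ by $\sup_{B_{1}}|p|=1$. Lemma~\ref{l1} and \eqref{eq3.3} give
$\|u\|\le2\varepsilon_{i}$. The map $s_{\rho}$ is injective on $B_{\rho}$, with
Jacobian at least $(2\rho)^{-d}$. So \eqref{eq3.1} gives a constant $C_{2}\ge1$
such that
\[
\bigl|\{y\in B_{\rho}\colon|p(s_{\rho}(y))|\le t^{m_{i}}\}\bigr|\le C_{2}\rho^{d}t,
\qquad t>0.
\]
Take $t=(C_{2}2^{i+1}\Lambda)^{-1}$, and let $\Omega_{i+1}$ be the intersection
of this sublevel set with $\Omega_{i}$. Then
$|\Omega_{i+1}|\le2^{-i-1}\omega$, and
$\|g_{i}-g_{i+1}\|\le t^{-m_{i}}\|u\|$ by Plancherel's theorem. Therefore
\[
\varepsilon_{i+1}\le3\bigl(C_{2}2^{i+1}\Lambda\bigr)^{m_{i}}\varepsilon_{i}.
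\]
Since $1\le m_{i}\le C2^{-i/d}\tau$, multiplying these inequalities gives
$\varepsilon_{I}\le e^{C\tau\log\Lambda}\|g\|_{A^{c}}$.

Finally, Corollary~\ref{c1} shows that
$\|g_{I}\|_{A}^{2}\le\frac34\|g_{I}\|^{2}$. Hence
$\|g_{I}\|\le2\varepsilon_{I}$ and $\|g\|\le3\varepsilon_{I}$.
\end{proof}

Lemma~\ref{l2} cannot be applied directly to a general set $S$, because the
neighborhoods of $S$ may have infinite measure. We first replace $S$ by a finite
union of cubes.

\begin{lemma}\label{l3}
There is $\delta_{*}\in(0,1/2)$ such that the following holds for $\rho>0$,
$M\ge1$, and $0<\delta\le\delta_{*}$. Divide $\R^{d}$ into a grid of closed cubes
$Q$ of side $M/\rho$. Let $S^{\sharp}$ be the union of those cubes for which
$|Q\cap S|>\delta|Q|$. Then every $u$ with spectrum in $B_{\rho}$ satisfies
\[
\|u\|_{(S^{\sharp})^{c}}\le C\delta^{-|k|-1/2}\exp\bigl(CM\delta^{1/(2d)}\bigr)
\bigl(\|u\|_{S^{c}}+e^{-M}\|u\|\bigr).
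\]
\end{lemma}

\begin{proof}
By dilation we may assume that $\rho=1$. Write
$u(x)=\int h(x,x')\tilde u(x')\,d\mu_{k}(x')$, where
$\F_{k}\tilde u=e^{|y|^{2}}\F_{k}u$, so that $\|\tilde u\|\le e\|u\|$. Jensen's
inequality and \eqref{eq2.2} give
\begin{equation}\label{eq3.4}
\int|u|^{2}w\,dx\le\iint w(x)h(x,x')|\tilde u(x')|^{2}\,d\mu_{k}(x')\,dx
\le C\|u\|^{2}.
\end{equation}

We first approximate $u$ by polynomials. By \eqref{eq2.1}, $u$ is entire and
$|u(z)|\le C_{u}e^{|\operatorname{Im}z|}$. By the classical
Paley--Wiener--Schwartz theorem, the ordinary Fourier transform of $u$ is
supported in $B_{1}$. Hence $u(z)=\int u(x)\Phi(z-x)\,dx$ with a fixed entire
function $\Phi$ such that
\[
|\Phi(z)|\le C(1+|z|)^{-L}e^{2|\operatorname{Im}z|},\qquad L=d+1+2|k|.
\]
Let $x_{Q}$ be the center of $Q$. For complex $z$ with
$|z-x_{Q}|\le\sqrt{d}\,M$, the Cauchy--Schwarz inequality gives
\[
|u(z)|^{2}\le e^{CM}J_{Q},\qquad
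J_{Q}=\int|u(x)|^{2}(1+|x-x_{Q}|)^{-L}\,dx.
\]
Let $p_{Q}$ be the Taylor polynomial of $u$ of degree $n$ at $x_{Q}$, and put
$r_{Q}=\sup_{Q}|u-p_{Q}|$. Cauchy's estimates on complex lines through $x_{Q}$
show that $r_{Q}^{2}\le4^{-n}e^{CM}J_{Q}$.

Put $v_{Q}=\prod_{a\in R_{+}}\sup_{x\in Q}|\ip{a}{x}|^{2k(a)}$. For every
$x\in\R^{d}$,
\[
v_{Q}|Q|\le e^{CM}w(x)(1+|x-x_{Q}|)^{2|k|},\qquad
\sum_{Q}(1+|x-x_{Q}|)^{-d-1}\le C.
\]
Together with \eqref{eq3.4}, this allows us to choose $n\le CM$ so that
\begin{equation}\label{eq3.5}
\sum_{Q}v_{Q}|Q|\,r_{Q}^{2}\le e^{-2M}\|u\|^{2}.
\end{equation}

Now let $|Q\cap S|\le\delta|Q|$. Remove from $Q\setminus S$ the points where
$|\ip{a}{x}|\le\delta\sup_{Q}|\ip{a}{\cdot}|$ for some $a\in R_{+}$. By
\eqref{eq3.1} with $n=1$, they occupy measure at most $4d|R_{+}|\delta|Q|$. On
the remaining set we have $v_{k}\ge\delta^{2|k|}v_{Q}$. By Chebyshev's
inequality, after removing a further set of measure at most $\delta|Q|$, we are
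left with a set $E\subset Q$ such that
\[
|Q\setminus E|\le C_{3}\delta|Q|,\qquad
c_{k}v_{Q}|Q|\sup_{E}|u|^{2}\le\delta^{-2|k|-1}\|u\|_{Q\setminus S}^{2}.
\]
Here $C_{3}=2+4d|R_{+}|$. Take $\delta_{*}=4^{-d}/C_{3}$. Applying \eqref{eq3.2}
to $p_{Q}$, we get
\[
\sup_{Q}|u|\le\exp\bigl(CM\delta^{1/(2d)}\bigr)\Bigl(\sup_{E}|u|+2r_{Q}\Bigr).
\]
We square this, multiply by $c_{k}v_{Q}|Q|\ge\mu_{k}(Q)$, sum over all such
cubes, and use \eqref{eq3.5}.
\end{proof}

The last lemma provides a multiplier that suppresses low frequencies.

\begin{lemma}\label{l4}
For $q,M\ge1$ there is a polynomial $\chi$ of degree at most $100Mq^{2}$ such
that $0\le\chi\le1$ on $[0,1]$ and
\[
\chi(\sin^{2}t)\le e^{-M}\quad\text{for }0\le t\le\frac{1}{2q},\qquad
\chi(\sin^{2}t)\ge\frac12\quad\text{for }\frac1q\le t\le1.
\]
\end{lemma}

\begin{proof}
Let $\xi_{0}=\sin^{2}(1/(2q))$. Then $\xi_{0}\ge(4q)^{-2}$ and
$\sin^{2}(1/q)\ge3\xi_{0}$. Put $n=\lceil6M/\xi_{0}\rceil$. Define $\chi(\xi)$ as
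the probability that $X\ge2n\xi_{0}$, where $X$ is binomial with parameters $n$
and $\xi$. For $\xi\le\xi_{0}$, Markov's inequality for $2^{X}$ gives
$\chi(\xi)\le(e/4)^{n\xi_{0}}\le e^{-M}$. For $\xi\ge3\xi_{0}$, Chebyshev's
inequality gives $1-\chi(\xi)\le9/(n\xi)\le1/2$.
\end{proof}

\section{Nazarov's inequality for Dunkl transform}\label{s4}

We first estimate the constant in \eqref{eq1.2} in terms of Lebesgue measure.

\begin{theorem}\label{t2}
Let $R$ and $k\ge0$ be arbitrary, and let $\alpha>0$. If $|S|$ and
$\int_{\Sigma}|y|^{\alpha}\,dy$ are finite, then
\[
K(S,\Sigma)\le Ce^{C\ell},\qquad
\ell=|S|^{1/d}\Bigl(\int_{\Sigma}|y|^{\alpha}\,dy\Bigr)^{1/(d+\alpha)}.
\]
\end{theorem}

\begin{proof}
The case $\ell=0$ is trivial. Neither $K(S,\Sigma)$ nor $\ell$ changes when
$(S,\Sigma)$ is replaced by $(t^{-1}S,t\Sigma)$. So we may assume that
$\int_{\Sigma}|y|^{\alpha}\,dy=1$. Then
\[
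|S|=\ell^{d},\qquad|\Sigma\setminus B_{\rho}|\le\rho^{-\alpha}\quad(\rho>0).
\]
Replacing $f$ by $P_{\Sigma}f$ changes it by $\|\F_{k}f\|_{\Sigma^{c}}$ in norm.
Hence it suffices to consider $f$ with spectrum in $\Sigma$ and $\|f\|=1$, and to
show that $\varepsilon=\|f\|_{S^{c}}$ is at least $ce^{-C\ell}$.

The parameters $\delta\in(0,\delta_{*}]$ and $M\ge1+\ell$ will be chosen at the
end. No constant below depends on them. Put $\theta=\alpha/(4d)$ and, for
$j\ge0$,
\[
\rho_{j}=2^{(1+\theta)^{j}},\qquad\delta_{j}=2^{-j}\delta,\qquad
b_{j}=\|\F_{k}f\|_{B_{\rho_{j}}^{c}}+\varepsilon+e^{-M}.
\]
Let also $b_{-1}=1+\varepsilon+e^{-M}$. We shall bound $b_{j-1}$ by a multiple of
$b_{j}$.

\smallskip
\emph{Step 1: replacing $S$ by cubes.} Fix $j\ge0$ and let
$f_{j}=P_{B_{\rho_{j}}}f$. Then $\|f_{j}\|_{S^{c}}+e^{-M}\|f_{j}\|\le b_{j}$.
Apply Lemma~\ref{l3} with the parameters $\rho_{j}$, $M$, $\delta_{j}$, and let
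$U_{j}=\bigcup_{\gamma\in G}\gamma S^{\sharp}$. We obtain
\begin{equation}\label{eq4.1}
\|f_{j}\|_{U_{j}^{c}}\le\Gamma_{j}b_{j},\qquad
\Gamma_{j}=C\delta_{j}^{-|k|-1/2}\exp\bigl(CM\delta_{j}^{1/(2d)}\bigr)\ge1.
\end{equation}
The cubes forming $S^{\sharp}$ have side $M/\rho_{j}$ and total measure at most
$\ell^{d}/\delta_{j}$. Therefore
\begin{equation}\label{eq4.2}
\bigl|U_{j}^{(tM/\rho_{j})}\bigr|\le|G|(3t)^{d}\ell^{d}/\delta_{j},\qquad t\ge1.
\end{equation}

\smallskip
\emph{Step 2: removing low frequencies.} For $j\ge1$ let
$q_{j}=\rho_{j}/\rho_{j-1}$, take the polynomial $\chi$ of Lemma~\ref{l4} with
$q=q_{j}$, and put
\[
\varphi_{j}=\chi(|s_{\rho_{j}}|^{2}),\qquad
\Omega_{j}=\Sigma\cap\bigl(B_{\rho_{j}}\setminus B_{\rho_{j-1}/2}\bigr).
\]
For $j=0$ put $q_{0}=1$, $\varphi_{0}=1$, and $\Omega_{0}=\Sigma\cap B_{\rho_{0}}$.
In both cases
\begin{equation}\label{eq4.3}
q_{j}\le\rho_{j}^{\theta/(1+\theta)},\qquad
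|\Omega_{j}|\le\omega_{j}:=C\rho_{j}^{-\alpha/(1+\theta)}.
\end{equation}

Let $g_{j}=P_{\Omega_{j}}T_{\varphi_{j}}f_{j}$. For $j\ge1$ we have
$\varphi_{j}\le e^{-M}$ on $B_{\rho_{j-1}/2}$ and $\varphi_{j}\ge1/2$ on
$B_{\rho_{j}}\setminus B_{\rho_{j-1}}$. Hence
\begin{equation}\label{eq4.4}
\|g_{j}-T_{\varphi_{j}}f_{j}\|\le e^{-M},\qquad b_{j-1}\le b_{j}+2\|g_{j}\|.
\end{equation}
These inequalities also hold for $j=0$, because $g_{0}=f_{0}$.

The multiplier $\varphi_{j}$ is a polynomial in $s_{\rho_{j}}$ of degree at most
$200Mq_{j}^{2}$, and this polynomial is bounded by $1$ on $B_{1}$. Let
$A_{j}=U_{j}^{(200q_{j}^{2}M/\rho_{j})}$, which is a $G$-invariant set. By
Lemma~\ref{l1}, \eqref{eq4.1}, and \eqref{eq4.4},
\begin{equation}\label{eq4.5}
\|g_{j}\|_{A_{j}^{c}}\le\Gamma_{j}b_{j}+e^{-M}\le2\Gamma_{j}b_{j}.
\end{equation}

\smallskip
\emph{Step 3: counting dimensions.} Let $r_{j}=M/\rho_{j}$. By \eqref{eq4.2},
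\eqref{eq4.3}, and the choice of $\theta$,
\[
\bigl|A_{j}^{(r_{j})}\bigr|\,\omega_{j}\le Cq_{j}^{2d}\ell^{d}\delta_{j}^{-1}\omega_{j}
\le\tau_{j}^{d},
\]
where
\[
\tau_{j}=C\ell\,\delta_{j}^{-1/d}\rho_{j}^{-\beta},\qquad
\beta=\frac{\alpha}{2d(1+\theta)}.
\]
Since $\rho_{j}$ grows doubly exponentially,
\begin{equation}\label{eq4.6}
\sum_{j=0}^{\infty}\tau_{j}\log\rho_{j}\le C\ell\,\delta^{-1/d}.
\end{equation}
In particular, $C_{1}\tau_{j}\le M=r_{j}\rho_{j}$ for all $j$, provided that
\begin{equation}\label{eq4.7}
M\ge C_{4}\ell\,\delta^{-1/d}
\end{equation}
with a suitable $C_{4}$. Also,
$\log(2+\rho_{j}^{d}/\omega_{j})\le C\log\rho_{j}$. We may therefore apply
Lemma~\ref{l2} to $g_{j}$ and $A_{j}$. With \eqref{eq4.4} and \eqref{eq4.5}, it
gives
\begin{equation}\label{eq4.8}
b_{j-1}\le13\,\Gamma_{j}\exp\bigl(C\tau_{j}\log\rho_{j}\bigr)\,b_{j},\qquad j\ge0.
\end{equation}

\smallskip
\emph{Step 4: iteration.} Writing $f=\one_{S}f+\one_{S^{c}}f$ and using
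Corollary~\ref{c1}, we find that
\[
\|\F_{k}f\|_{B_{\rho}^{c}}=\|P_{\Sigma\setminus B_{\rho}}f\|
\le\bigl(C_{0}\ell^{d}\rho^{-\alpha}\bigr)^{1/2}+\varepsilon.
\]
Let $J\ge0$ be the least integer with
$C_{0}\ell^{d}\rho_{J}^{-\alpha}\le e^{-2M}$. Then
$b_{J}\le2(\varepsilon+e^{-M})$. Since $\ell\le M$, we have
$J+1\le C\log(2M)$.

We multiply \eqref{eq4.8} over $0\le j\le J$ and use \eqref{eq4.1} and
\eqref{eq4.6}. This gives $1\le b_{-1}\le2(\varepsilon+e^{-M})e^{H}$, where
\[
H=C_{5}\Bigl(M\delta^{1/(2d)}+\ell\,\delta^{-1/d}+\log(2M)\log(2M/\delta)\Bigr).
\]
Fix $\delta\le\delta_{*}$ with $C_{5}\delta^{1/(2d)}\le1/4$. Then take
$M=C_{6}(1+\ell)$, with $C_{6}\ge3$ so large that \eqref{eq4.7} holds and the
last two terms of $H$ add up to at most $M/4$. We obtain
\[
1\le2e^{M/2}\varepsilon+2e^{-M/2}\le2e^{M/2}\varepsilon+\tfrac12.
\]
Thus $\varepsilon\ge\frac14e^{-M/2}$, as required.
\end{proof}

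For a set $A$ with given $\int_{A}|x|^{\alpha}\,dx$, the measure $|A|$ is largest
when $A$ is a ball about the origin. Taking $\alpha=2|k|$ in Theorem~\ref{t2}, we
get the following statement.

\begin{corollary}\label{c2}
For every root system and every $k\not\equiv0$,
\[
K(S,\Sigma)\le C\exp\biggl(C\Bigl(\int_{S}|x|^{2|k|}\,dx
\int_{\Sigma}|y|^{2|k|}\,dy\Bigr)^{1/N}\biggr).
\]
\end{corollary}

The weight $v_{k}$ is much smaller than $|x|^{2|k|}$ near the reflecting
hyperplanes. For irreducible systems this does not affect the estimate. Roots
with $k(a)=0$ enter neither $\mu_{k}$ nor $\F_{k}$, so we may discard them.

\begin{lemma}\label{l5}
Suppose that $R$ is irreducible and spans $\R^{d}$, and that $k>0$. Then there is
$\alpha_{0}>0$ such that for $0\le\alpha\le\alpha_{0}$ and all sets $A$,
\[
\int_{A}|x|^{\alpha}\,dx\le C\mu_{k}(A)^{(d+\alpha)/N}.
\]
\end{lemma}

\begin{proof}
The symmetric operator $x\mapsto\sum_{a\in R_{+}}k(a)|a|^{-2}\ip{a}{x}a$ commutes
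with the irreducible group $G$ and has trace $|k|$. Hence it is $|k|/d$ times the
identity. Let $\Pi$ be the orthogonal projection onto a subspace $V$ with
$0<\dim V<d$. Then
\begin{equation}\label{eq4.9}
\frac{|k|}{d}\dim V=\sum_{a\in R_{+}}k(a)\,\frac{|\Pi a|^{2}}{|a|^{2}}
>\sum_{a\in R_{+}\cap V}k(a).
\end{equation}
The inequality is strict because $R$ is not contained in $V\cup V^{\perp}$.

We claim that $v_{k}^{-t}$ is integrable on the unit sphere $\mathbb{S}^{d-1}$
for some $t>d/(2|k|)$. This is clear if $d=1$. In general, by symmetry it is
enough to integrate over the positive chamber. Enumerate the simple roots
$a^{1},\dots,a^{d}$ in any order, put $\xi_{i}=\ip{a^{i}}{x}$, and consider the
sector $\xi_{1}\ge\dots\ge\xi_{d}>0$. Finitely many such sectors cover the
chamber.

In this sector a positive root $a$ satisfies $\ip{a}{x}\asymp\xi_{i}$, where $i$
is the least index such that $a^{i}$ occurs in the expansion of $a$. Hence
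$v_{k}\asymp\prod_{i}\xi_{i}^{\kappa_{i}}$. Applying \eqref{eq4.9} to
$V=\operatorname{span}(a^{r+1},\dots,a^{d})$, we get
\[
\sum_{i>r}\kappa_{i}=2\sum_{a\in R_{+}\cap V}k(a)<\frac{2|k|}{d}\,(d-r),
\qquad1\le r<d.
\]
The integral of $v_{k}^{-t}$ over the corresponding part of the sphere is
comparable to
\[
\int_{1\ge\xi_{2}\ge\dots\ge\xi_{d}>0}\prod_{i=2}^{d}\xi_{i}^{-t\kappa_{i}}\,
d\xi_{2}\cdots d\xi_{d}.
\]
This is finite if $t\sum_{i>r}\kappa_{i}<d-r$ for $1\le r<d$, which proves the
claim.

Choose $\alpha_{0}\in(0,2|k|)$ with $(d+\alpha_{0})/(2|k|-\alpha_{0})\le t$. For
$0\le\alpha\le\alpha_{0}$ put $\phi=|x|^{\alpha}/v_{k}$ and $p=N/(2|k|-\alpha)$.
Then $0<p-1\le t$. In polar coordinates,
\[
\mu_{k}\{\phi>s\}=\frac{c_{k}}{N}\,s^{-p}\int_{\mathbb{S}^{d-1}}v_{k}^{1-p}\,dx'
\le Cs^{-p}.
\]
Consequently
\[
c_{k}\int_{A}|x|^{\alpha}\,dx=\int_{A}\phi\,d\mu_{k}
\le\int_{0}^{\infty}\min\bigl(\mu_{k}(A),Cs^{-p}\bigr)\,ds
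\le C\mu_{k}(A)^{1-1/p},
\]
and $1-1/p=(d+\alpha)/N$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t3}
Suppose that the roots with $k(a)>0$ span $\R^{d}$ and form an irreducible root
system. Then there is $C=C(R,k)$ such that for all sets $S,\Sigma$ of finite
$\mu_{k}$-measure and all $f\in L^{2}(\R^{d},d\mu_{k})$,
\begin{equation}\label{eq4.10}
\|f\|\le C\exp\Bigl(C\bigl(\mu_{k}(S)\mu_{k}(\Sigma)\bigr)^{1/N}\Bigr)
\bigl(\|f\|_{S^{c}}+\|\F_{k}f\|_{\Sigma^{c}}\bigr).
\end{equation}
The estimate is sharp up to the value of $C$: for $S=\Sigma=B_{r}$,
\[
K(S,\Sigma)\ge c\exp\Bigl(c\bigl(\mu_{k}(S)\mu_{k}(\Sigma)\bigr)^{1/N}\Bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l5},
\[
|S|^{1/d}\le C\mu_{k}(S)^{1/N},\qquad
\Bigl(\int_{\Sigma}|y|^{\alpha_{0}}\,dy\Bigr)^{1/(d+\alpha_{0})}
\le C\mu_{k}(\Sigma)^{1/N}.
\]
So \eqref{eq4.10} follows from Theorem~\ref{t2} with $\alpha=\alpha_{0}$. For the
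lower bound take $f(x)=e^{-|x|^{2}/2}$. Then $\F_{k}f=f$ and
$\|f\|_{B_{r}^{c}}\le Ce^{-r^{2}/4}$, while $\mu_{k}(B_{r})^{2/N}=cr^{2}$.
\end{proof}

Let $d=1$ and $k=\lambda+1/2$. On even functions $\F_{k}$ is the Hankel transform
$\mathcal{H}_{\lambda}$, which is unitary in $L^{2}(\R_{+},d\nu_{\lambda})$,
where $d\nu_{\lambda}=(2^{\lambda}\Gamma(\lambda+1))^{-1}r^{2\lambda+1}\,dr$.
This gives the following corollary.

\begin{corollary}\label{c3}
Let $\lambda>-1/2$, and let $S,\Sigma\subset\R_{+}$ have finite
$\nu_{\lambda}$-measure. Then, with $C=C(\lambda)$ and all norms taken in
$L^{2}(\R_{+},d\nu_{\lambda})$,
\[
\|f\|\le C\exp\Bigl(C\bigl(\nu_{\lambda}(S)\nu_{\lambda}(\Sigma)\bigr)^{1/(2\lambda+2)}\Bigr)
\bigl(\|f\|_{S^{c}}+\|\mathcal{H}_{\lambda}f\|_{\Sigma^{c}}\bigr).
\]
\end{corollary}

At the endpoint $\lambda=-1/2$ this inequality is Nazarov's theorem for even
functions.

\section{Hardy-type uncertainty principle and observability}\label{s5}

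In this section $R$ and $k$ are as in Theorem~\ref{t3}, and $C_{*}$ is the
constant in \eqref{eq4.10}.

Hardy's theorem forbids simultaneous fast Gaussian decay of a function and its
transform; see \cite{KM} for the Dunkl setting. It turns out that only the
distribution of the values matters, and not their location. For the Fourier
transform on the line, results of this kind are due to Nazarov~\cite{Naz}. Let
$f^{*}$ be the decreasing rearrangement of $|f|$ with respect to $\mu_{k}$.

\begin{theorem}\label{t4}
Let $f\in L^{2}(\R^{d},d\mu_{k})$, and suppose that for some $A,p,q>0$
\[
f^{*}(t)\le Ae^{-pt^{2/N}},\qquad(\F_{k}f)^{*}(t)\le Ae^{-qt^{2/N}},\qquad t>0.
\]
If $pq>4C_{*}^{2}$, then $f=0$.
\end{theorem}

\begin{proof}
Let $T>0$. Since $\mu_{k}$ has no atoms, there is a set $S$ with
$\mu_{k}(S)=(T/p)^{N/2}$ and
\[
\|f\|_{S^{c}}^{2}=\int_{\mu_{k}(S)}^{\infty}f^{*}(t)^{2}\,dt
\le A^{2}e^{-T}\int_{0}^{\infty}e^{-pt^{2/N}}\,dt.
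\]
Choose $\Sigma$ in the same way for $\F_{k}f$ and $q$. Then \eqref{eq4.10} gives
$\|f\|=O\bigl(e^{C_{*}T/\sqrt{pq}-T/2}\bigr)$, which tends to zero as
$T\to\infty$.
\end{proof}

The Gaussian has $f^{*}(t)=(\F_{k}f)^{*}(t)=e^{-ct^{2/N}}$. So the power $2/N$
cannot be lowered, and some lower bound on $pq$ is necessary.

X.~Zhao, H.~Xu, and Z.~Duan~\cite{ZXD} derived unique continuation inequalities
for the Dunkl--Schr\"odinger equation from uncertainty principles. In the same
way, Theorem~\ref{t3} gives an estimate with an explicit dependence on the sets
and on the time. Let $\Delta_{k}=\sum_{j}D_{j}^{2}$.

\begin{corollary}\label{c4}
Let $u(t)=e^{it\Delta_{k}}f$, and let $S,\Sigma$ have finite $\mu_{k}$-measure.
Then for all $t>0$
\[
\|f\|\le C_{*}\exp\biggl(\frac{C_{*}\bigl(\mu_{k}(S)\mu_{k}(\Sigma)\bigr)^{1/N}}{2t}\biggr)
\bigl(\|f\|_{S^{c}}+\|u(t)\|_{\Sigma^{c}}\bigr).
\]
\end{corollary}

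\begin{proof}
The explicit formula for the Dunkl heat kernel \cite{Ros}, continued to
imaginary time, gives
\[
|u(t,x)|=(2t)^{-N/2}\Bigl|\F_{k}\bigl(e^{i|\cdot|^{2}/(4t)}f\bigr)
\Bigl(\frac{x}{2t}\Bigr)\Bigr|.
\]
Apply \eqref{eq4.10} to the function $e^{i|\cdot|^{2}/(4t)}f$ and the sets $S$
and $(2t)^{-1}\Sigma$.
\end{proof}

\end{document}
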